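\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\renewcommand{\theprop}{\Alph{prop}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cg}{\check{\mathfrak{g}}}
\newcommand{\ct}{\check{\mathfrak{t}}}
\newcommand{\cG}{\check{G}}
\newcommand{\cT}{\check{T}}
\newcommand{\cS}{\check{S}}
\newcommand{\cth}{\check{\theta}}
\newcommand{\crho}{\check{\rho}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Bun}{\mathrm{Bun}}
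\newcommand{\opp}{\mathrm{opp}}

\title[Epipelagic Hecke eigenvalues by stationary phase]
{Epipelagic Hecke eigenvalues are $\theta$-connections:\\ a proof by stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Yi proved that the Hecke eigenvalue of Yun's epipelagic automorphic
sheaf is a $\theta$-connection, provided that the Kac coordinate $s_0$ is
positive both for the group and for its dual. Their proof uses the quantized
Hitchin system and a rigidity theorem proved with Stokes data. We give a short
proof that uses neither and has no case analysis. The eigenvalue is an
exponential integral whose critical points can be written down, and this
determines it at infinity. The Birkhoff decomposition then produces the
$\theta$-connection. Only the hypothesis on the dual group is needed, as Chen
and Yi expected.
\end{abstract}

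\maketitle

\section{Introduction}

\subsection{The theorem}
Let $G$ be a simple, simply connected complex group with maximal torus $T$ and
Weyl group $W$, and fix positive roots. Let $\cG\supset\cT$ be the dual group,
so that $\ct=\ft^*$. Let $t$ be the coordinate on $\PP^1$. A vector in a
representation is \emph{stable} if its orbit is closed and its stabilizer is
finite. For a function $h$, write $e^h$ for the rank one connection $d+dh$.

\smallskip\noindent\emph{The Hecke eigenvalue.}
Let $P\subset G(\!(t^{-1})\!)$ be a standard parahoric subgroup with
Moy--Prasad subgroups $P(1)\supset P(2)$. Put $L_P=P/P(1)$ and
$V_P=P(1)/P(2)$, and let $\phi\in V_P^*$ be stable for $L_P$. Write the
barycenter of the facet of $P$ as $\eta/m$, with $\eta$ a coweight and $m$
minimal. Then $m\ge2$. Put $\zeta=e^{2\pi i/m}$ and $\theta=\Ad\eta(\zeta)$,
and let $\g_k$ be the $\zeta^k$-eigenspace of $\theta$. We have
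$(L_P,V_P)\cong(G^\theta,\g_1)$ by \cite[Theorem 4.1]{RY}. Extend $\phi$ by
zero on the other eigenspaces, so that
\[
\phi\in\g^*,\qquad \phi\circ\theta=\zeta\phi .
\]

Let $\Bun$ be the stack of $G$-bundles on $\PP^1$ with level $P(2)$ at $\infty$
and with the opposite parahoric level $P^\opp$ at $0$. The action of $P(1)$ on
the trivial bundle gives an open embedding $j\colon V_P\to\Bun$. Yun
\cite[\S3]{Y} proved that $\A_\phi=j_!e^\phi=j_*e^\phi$ is a Hecke eigensheaf.
Its eigenvalue is a $\cG$-connection $\E_\phi$ on $\Gm$. For a representation
$V$ of $\cG$, we write $\E_\phi^V$ for the associated connection of rank
$\dim V$, and $\IC_V$ for the Satake sheaf.\footnote{The fibre of the Hecke
transform of $\A_\phi$ at a bundle is the integral of $\A_\phi$ against $\IC_V$
over the modifications of that bundle. The opposite convention, here or for
$e^h$, replaces $\phi$ by $-\phi$ in Theorem~\ref{main}.}

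\smallskip\noindent\emph{The $\theta$-connection.}
Let $\cth=\Ad\lambda(\zeta)$ define the stable inner grading of $\cg$ of order
$m$, where $\lambda\in X_*(\cT)$ and $\lambda/m$ lies in the closed fundamental
alcove. Let $\cg=\bigoplus_k\cg(k)$ be the grading by $\lambda$, and let
$\cG_0$ be the identity component of $\cG^{\cth}$. The Kac coordinate at the
affine node is $\check s_0=m-\langle\beta,\lambda\rangle$, where $\beta$ is the
highest root of $\cg$. Thus
\begin{equation}\label{s0}
\check s_0>0\iff \cg(k)=0\text{ whenever }|k|\ge m .
\end{equation}
In that case $\cG_0$ is the Levi subgroup centralizing $\lambda$. The
$\zeta$-eigenspace of $\cth$ is $\cg_1=\cg(1)\oplus\cg(1-m)$. For a
$\cG_0$-stable vector $X=X_1+X_{1-m}\in\cg_1$, the $\theta$-connection of Yun
and Chen \cite{Ch} is
\[
\nabla^X=d+X(t)\,\frac{dt}{t},\qquad X(t)=X_1+tX_{1-m}.
\]
We say that $\phi$ and $X$ \emph{correspond} if they have the same image in
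$\g^*/\!/G=\ft^*/W=\ct/W=\cg/\!/\cG$. This is the matching used in \cite{CY}.
Throughout, $\phi$ and $X$ are stable and correspond.

\begin{thm}\label{main}
If $\check s_0>0$, then $\E_\phi\cong\nabla^X$.
\end{thm}

\subsection{Previous work}
When $P$ is an Iwahori subgroup, $\E_\phi$ is the Kloosterman connection of
Heinloth, Ng\^o and Yun \cite{HNY}, and $\nabla^X$ is the connection of Frenkel
and Gross \cite{FG}. Zhu \cite{Z} identified them using the
Beilinson--Drinfeld quantization of the Hitchin system \cite{BD}.

Chen and Yi \cite[Theorems 1 and 5]{CY} proved Theorem~\ref{main} under the
additional hypothesis that the Kac coordinate $s_0$ of $\theta$ is also
positive. This is the best result we know of, and it is the one used in the
recent work of Xu and Yi \cite{XY}. Chen and Yi compute parahoric Hitchin
images and the action of the Feigin--Frenkel center on parahoric vacuum modules.
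From these they obtain a space of global opers, and they construct a second
eigensheaf by localization. They match the monodromies at $0$ using a theorem of
Yun, Chen's cohomological rigidity theorem, and matrix calculations in types $B$
and $C$. They conclude with the physical rigidity theorem of Hohl and Jakob
\cite{HJ}, which rests on Stokes data and on the cross-sections of He and
Lusztig.

\subsection{What is new}
Put $\fu=\bigoplus_{k\ge1}\cg(k)$. Theorem~\ref{main} follows at once from the
next three statements.

\begin{prop}\label{A}
Over $\C(\!(t^{-1})\!)$ we have $\E_\phi\cong\nabla^X$. No hypothesis on Kac
coordinates is needed.
\end{prop}

\begin{prop}\label{B}
If $\check s_0>0$, then over $\C(\!(t)\!)$ we have $\E_\phi\cong d+N\,dt/t$ for
some $N\in\fu$.
\end{prop}

\begin{prop}\label{C}
Suppose $\check s_0>0$. Let $\E$ be a $\cG$-connection on $\Gm$ that is
isomorphic to $\nabla^X$ over $\C(\!(t^{-1})\!)$, and to $d+N\,dt/t$ with
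$N\in\fu$ over $\C(\!(t)\!)$. Then $\E\cong\nabla^X$.
\end{prop}

The main point is that Proposition~\ref{A} can be read off from the definition
of $\E_\phi$. That definition is an exponential integral over an open subset of
the affine Grassmannian. By the residue theorem, its critical points are the
cocharacters $\mu$ of the torus centralizing $\phi$, and the critical values are
$m\langle\phi,\mu\rangle$. A rank count shows that nothing else contributes.
This replaces all use of opers, Hitchin systems and affine Kac--Moody algebras.

For Proposition~\ref{B}, one application of the Weyl denominator formula
replaces cohomological rigidity and the matrix calculations. For
Proposition~\ref{C}, the Birkhoff decomposition and the definition of stability
replace Stokes data and cross-sections.

The proof also gives more. Theorem~\ref{main} includes the family
$\g=\mathfrak{so}_{2n+1}$, $\cg=\mathfrak{sp}_{2n}$, $m=2n/k$ with $k\mid n$
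and $k>2$, which was left open in \cite[Remark 2(ii)]{CY}.
Proposition~\ref{A} determines the local parameter at $\infty$ for every $P$
that has a stable functional. We make no global claim when $\check s_0=0$. In
that case Chen and Yi show that the conclusion of Theorem~\ref{main} can fail
\cite[\S3.1]{CY}.

We use no result of \cite{CY}, \cite{Ch}, \cite{HJ} or \cite{Z}. About
$\E_\phi$ we use only Yun's construction and his theorem on the monodromy at
$0$. Yun works with $\ell$-adic sheaves; we use both in their $D$-module form,
as Chen and Yi do. The other results we quote are general ones, and each is
stated where it is used.

\section{Stable vectors}

By \cite[Lemma 13]{RLYG}, a stable vector is regular semisimple, and the grading
automorphism fixes no nonzero element of its centralizer in the Lie algebra. So
the centralizers $S\subset G$ of $\phi$ and $\cS\subset\cG$ of $X$ are maximal
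tori, and
\begin{equation}\label{ell}
(\Lie S)^\theta=0,\qquad(\Lie\cS)^{\cth}=0 .
\end{equation}

\begin{lem}\label{lang}
\textup{(a)} The elements $\gamma\in\cG$ with $\Ad(\gamma)X=\zeta X$ are all
conjugate under $\cS$.

\textup{(b)} If $Y\in\cg_1$ is $\cG$-conjugate to $X$, then it is
$\cG_0$-conjugate to $X$.
\end{lem}

\begin{proof}
By \eqref{ell}, the homomorphism $\tau\mapsto\tau\cth(\tau)^{-1}$ is surjective
on $\cS$, and also on the maximal torus $\cS_{\rm sc}$ above it in the simply
connected cover $\cG_{\rm sc}$.

The elements in (a) form the coset $\cS\lambda(\zeta)$, and
$\tau\lambda(\zeta)\tau^{-1}=\tau\cth(\tau)^{-1}\lambda(\zeta)$. This proves
(a).

For (b), write $Y=\Ad(g)X$ with $g\in\cG_{\rm sc}$. Then $g^{-1}\cth(g)$ fixes
$X$, so it equals $\tau\cth(\tau)^{-1}$ for some $\tau\in\cS_{\rm sc}$. Now
$g\tau$ is fixed by $\cth$ and carries $X$ to $Y$. The group of
$\cth$-fixed points of $\cG_{\rm sc}$ is connected by Steinberg's theorem, so
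it maps into $\cG_0$.
\end{proof}

\section{The connection at infinity}

\subsection{The exponential integral}
Let $\Gamma$ be the ind-group of algebraic maps
$g\colon\PP^1\setminus\{z:z^m=1\}\to G$ such that
\[
g(\zeta z)=\theta^{-1}(g(z)),\qquad g(\infty)=1 .
\]
At infinity, $g(z)=1+v(g)z^{-1}+\cdots$ with $v(g)\in\g_1$. Define a
homomorphism
\[
f\colon\Gamma\to\C,\qquad f(g)=-\phi(v(g)).
\]
Put $y=z-1$ and $\Gr=G(\!(y)\!)/G[\![y]\!]$. The Fourier transform of a
$D$-module on the line with coordinate $c$ is taken with kernel $e^{uc}$. The
next lemma is Yun's Fourier description of $\E_\phi$ \cite[\S3]{Y}, written on
an $m$-fold cover.

\begin{lem}\label{fourier}
Laurent expansion at $z=1$ is an open embedding $\Gamma\to\Gr$. Up to shift, the
pullback of $\E_\phi^V$ along $t=u^m$ is the restriction to $u\ne0$ of the
Fourier transform of $f_*(\IC_V|_\Gamma)$.
\end{lem}

\begin{proof}
Fix $x\in\Gm$. In the affine Grassmannian of modifications of the trivial bundle
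at $x$, consider the open set of those that lie in $j(V_P)$. If we reduce the
level at $\infty$ from $P(2)$ to $P(1)$, then $j(V_P)$ becomes a single point
without automorphisms. So each such modification has a unique trivialization
with level $(P^\opp,P(1))$. This identifies the open set with
\[
\Gamma_x=\{g\colon\Gm\setminus\{x\}\to G\ \mid\
g\in P^\opp\text{ at }0,\ \ g\in P(1)\text{ at }\infty\},
\]
embedded by expansion at $x$. Multiplying on the left by the global element
$g^{-1}$ shows that the modification by $g$ at $x$ is the point
$j(g^{-1}\bmod P(2))$ of $\Bun$. Now restrict the Hecke eigen-isomorphism to
the trivial bundle. Since $\A_\phi=j_*e^\phi$, base change shows that, up to
shift, $\E^V_\phi$ is the direct image of $\IC_V\otimes e^{-\phi(g)}$ along the
family of the $\Gamma_x$ over $\Gm$.

Put $\hat g(z)=\Ad(\eta(z)^{-1})\,g(z^m)$. This substitution identifies
$G$-valued functions of $t$ with $G$-valued functions of $z$ that satisfy
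$\hat g(\zeta z)=\theta^{-1}(\hat g(z))$. It sends $\g_\alpha t^{-n}$ to
$\g_\alpha z^{-\langle\alpha,\eta\rangle-mn}$. Accordingly, $g\in P^\opp$ means
that $\hat g$ is regular at $0$, and $g\in P(k)$ means that
$\hat g\equiv1\bmod z^{-k}$ at $\infty$. The class of $g\in P(1)$ in
$V_P=\g_1$ is the coefficient of $z^{-1}$ in $\hat g$. (This is the usual
description of Moy--Prasad subgroups; compare \cite[\S4]{RY}.)

For $x=u^m$, the map $g\mapsto\tilde g$, where $\tilde g(z)=\hat g(uz)$, is
therefore an isomorphism $\Gamma_x\cong\Gamma$, and $-\phi(g)=uf(\tilde g)$. On
the affine Grassmannian it is a change of local coordinate followed by
conjugation by $\eta(uz)^{-1}\in T_{\rm ad}[\![y]\!]$. Both preserve the
Schubert varieties, hence $\IC_V$. So the pullback of $\E_\phi^V$ is the direct
image of $\IC_V\otimes e^{uf}$ along $\Gamma\times\Gm\to\Gm$. Pushing forward
first along $f$ gives the claim.
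\end{proof}

\subsection{The critical points}
Call $g\in\Gamma$ \emph{critical} if it is a critical point of the restriction
of $f$ to $\Gamma\cap O$, where $O\subset\Gr$ is the $G[\![y]\!]$-orbit of $g$.

\begin{lem}\label{crit}
For every $\mu\in X_*(S)$, the point $y^\mu\in\Gr$ lies in $\Gamma$. These are
exactly the critical points, and $f(y^\mu)=m\langle\phi,\mu\rangle$.
\end{lem}

\begin{proof}
Consider the $S$-valued function
\[
g_\mu(z)=\prod_{k=0}^{m-1}(\theta^k\mu)\bigl(1-\zeta^{-k}z^{-1}\bigr).
\]
It is regular at $z=0$, because $\sum_k\theta^k\mu=0$ by \eqref{ell}. It
satisfies the two conditions defining $\Gamma$, and its image in $\Gr$ is
$y^\mu$. Moreover
\[
f(g_\mu)=\sum_k\zeta^{-k}\langle\phi,\theta^k\mu\rangle=m\langle\phi,\mu\rangle .
\]

Let $g\in\Gamma$ and $\xi\in\g[\![y]\!]$. By partial fractions, there is a
unique $\xi'\in\Lie\Gamma$ with the same polar part at $z=1$ as
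$\Ad(g^{-1})\xi$. If $\epsilon^2=0$, then $(1+\epsilon\xi)g$ and
$g(1+\epsilon\xi')$ have the same image in $\Gr$. As $f$ is a homomorphism, its
derivative at $g$ along $\xi$ is $df_1(\xi')=\Res_{z=\infty}\phi(\xi')\,dz$. The
form $\phi(\xi')\,dz$ is invariant under $z\mapsto\zeta z$, so its $m$ finite
residues are equal. By the residue theorem, the derivative is
\[
-m\Res_{z=1}\phi(\xi')\,dz=-m\Res_{z=1}\langle\Ad^*(g)\phi,\xi\rangle\,dz .
\]
Hence $g$ is critical if and only if $\Ad^*(g(z))\phi$ has no pole at $z=1$. By
equivariance it then has no pole on $\PP^1$, so it is constant and equal to its
value $\phi$ at $\infty$. Thus $g$ is critical if and only if it takes values in
$S$. This holds for each $g_\mu$. Conversely, every element of $S(\C(\!(y)\!))$
maps to some $y^\mu$ in $\Gr$.
\end{proof}

\subsection{The exponents}
After adjoining a root of $t$, a connection over $\C(\!(t^{-1})\!)$ decomposes
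as $\bigoplus_qe^q\otimes R_q$. Here $q$ runs over polynomials without constant
term in that root, and $R_q$ is regular singular. We call $q$ an
\emph{exponent}, with multiplicity the rank of $R_q$.

Write $\Phi$ for vanishing cycles, and identify regular holonomic $D$-modules
with perverse sheaves. We use three classical facts.

\begin{enumerate}
\item[(F1)] \emph{Stationary phase} \cite[Ch.~XII]{Mal}. Let $M$ be a regular
holonomic $D$-module on $\mathbb A^1$. Its Fourier transform is a connection on
$u\ne0$. Its exponents at $u=\infty$ are the functions $cu$, $c\in\C$, with
multiplicity $\dim\Phi_cM$.

\item[(F2)] \emph{The local index formula} \cite{Ka,Gi}. Let $F$ be a perverse
sheaf on a smooth variety, constructible for a Whitney stratification. Let
$m_O\ge0$ be the multiplicity of the conormal variety of the stratum $O$ in the
characteristic cycle of $F$. For a function $h$, the complex $\Phi_{h-c}F$ is
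supported on the critical points of the restrictions of $h$ to the strata. At an
isolated such point $p$ with $h(p)=c$, the dimension of its stalk is the local
intersection number of the characteristic cycle with the graph of $dh$.

Isolated complex intersections count positively, so this dimension is at least
$m_O$, where $p\in O$. On a singular variety one applies this after a local
embedding into a smooth one.

\item[(F3)] \emph{Evens--Mirkovi\'c} \cite{EM}. For $\mu\in X_*(T)=X^*(\cT)$,
the conormal variety of the $G[\![y]\!]$-orbit of $y^\mu$ occurs in the
characteristic cycle of $\IC_V$ with multiplicity $\dim V(\mu)$, the dimension
of the $\mu$-weight space.
\end{enumerate}

\begin{lem}\label{exp}
The exponents of $\E_\phi^V$ at $\infty$, with their multiplicities, are the
eigenvalues of $mXt^{1/m}$ on $V$.
\end{lem}

\begin{proof}
Identify $S$ with $T$ by a conjugation. Then $\phi$ becomes an element of
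$\ft^*=\ct$ that is conjugate to $X$. So the multiplicity of $c\in\C$ as an
eigenvalue of $mX$ on $V$ is
\[
a_c=\sum_{\mu\,:\ m\langle\phi,\mu\rangle=c}\dim V(\mu).
\]
Let $U$ be the intersection of $\Gamma$ with the support of $\IC_V$, and let
$F=\IC_V|_U$. The variety $U$ is of finite type, and the $G[\![y]\!]$-orbits
induce a Whitney stratification of it. The Fourier transform and vanishing
cycles are $t$-exact. So by Lemma~\ref{fourier} and (F1), every exponent of
$\E_\phi^V$ has the form $cu=ct^{1/m}$, and its multiplicity $n_c$ is the total
dimension of the cohomology of $\Phi_c(f_*F)$.

Factor $f|_U$ as an open embedding $\iota$ followed by a proper map $\bar f$.
Vanishing cycles commute with proper direct images, so
\[
\Phi_c(f_*F)=R\Gamma\bigl(\bar f^{-1}(c),\ \Phi_{\bar f-c}(\iota_*F)\bigr).
\]
On the open subset $U\cap\bar f^{-1}(c)$, the complex $\Phi_{\bar f-c}(\iota_*F)$
equals $\Phi_{f-c}F$. By Lemma~\ref{crit} and (F2), it is supported there on
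finitely many points $y^\mu$. These points are isolated in its support, so the
sum of their stalks is a direct summand of $\Phi_c(f_*F)$. If $\mu$ is a weight
of $V$ with $m\langle\phi,\mu\rangle=c$, then the stalk at $y^\mu$ has dimension
at least $\dim V(\mu)$, by (F2) and (F3). Hence $n_c\ge a_c$ for all $c$. But
\[
\sum_cn_c=\operatorname{rank}\E_\phi^V=\dim V=\sum_ca_c ,
\]
so $n_c=a_c$ for all $c$.
\end{proof}

\subsection{Proof of Proposition~\ref{A}}
Substitute $t=u^m$ in $\nabla^X$ and apply the gauge transformation
$\lambda(u)$. The result is
\[
d+mX\,du-\lambda\,\frac{du}{u}.
\]
In any representation $V$, this connection splits formally along the eigenspaces
of the semisimple operator $X$, and each summand has the form
$d+(c+O(u^{-1}))\,du$ with $c$ an eigenvalue of $mX$. So $\nabla^X$ also has the
exponents found in Lemma~\ref{exp}. It remains to see that these exponents
determine the formal $\cG$-connection. A more general uniqueness statement is in
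\cite[\S2]{JY}; the following argument is enough here.

We use the Tannakian form of the Levelt--Turrittin theorem \cite[\S3.2]{PS}. It
classifies $\cG$-connections over $\C(\!(t^{-1})\!)$ by conjugacy classes of
pairs $(Q,\gamma)$. Here $Q=\sum_{r\in\mathbb Q_{>0}}Q_rt^r$ is a finite sum
with commuting semisimple coefficients $Q_r\in\cg$, and the formal monodromy
$\gamma\in\cG$ satisfies $\Ad(\gamma)Q_r=e^{2\pi ir}Q_r$. The exponents in a
representation are the eigenvalues of $Q$.

For each of our two connections, it follows that $Q_r=0$ for $r\neq1/m$, and
that $Q_{1/m}$ has the same eigenvalues as $mX$ in every representation. Traces
of powers in representations span the invariant polynomials on $\cg$. So after
conjugation $Q=mXt^{1/m}$, and then $\Ad(\gamma)X=\zeta X$. By
Lemma~\ref{lang}(a), the two pairs are conjugate. \qed

\section{The residue at zero}

Let $W'\subset W$ be a reflection subgroup. The product of the positive roots
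whose reflections lie in $W'$ generates an irreducible representation $J(W')$ of
$W$ \cite{Mac}. This is the truncated induction of the sign character. It
depends only on the conjugacy class of $W'$, and using coroots in place of roots
gives an isomorphic representation.

The Springer correspondence, with trivial local systems, embeds the set of
unipotent classes of $\cG$ in the set of irreducible representations of $W$. Let
$W_0$ and $\check W_0$ be the Weyl groups of $G^\theta$ and $\cG_0$. Let
$\rho\in\ft^*$ and $\crho\in\ft$ be the half-sums of the positive roots and
coroots of $G$. We use three facts.

\begin{enumerate}
\item[(F4)] \cite[Theorem 4.5 and Proposition 4.8(1)]{Y}. The connection
$\E_\phi$ is regular singular at $0$. Its monodromy there is unipotent, with
Springer representation $J(W_0)$.

\item[(F5)] \cite[Theorem 3.5]{LS}. If a parabolic subgroup of $\cG$ has a Levi
subgroup with Weyl group $W'$, then its Richardson class has Springer
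representation $J(W')$.

\item[(F6)] \cite[Corollary 14]{RLYG}. Stable gradings are principal. That is,
$\theta$ is conjugate to $\Ad\crho(\zeta)$, and $\cth$ is conjugate to
$\Ad\rho(\zeta)$.
\end{enumerate}

The groups $W_0$ and $\check W_0$ need not be conjugate, as type $G_2$ with
$m=3$ shows. They do give the same representation.

\begin{lem}\label{J}
$J(W_0)\cong J(\check W_0)$.
\end{lem}

\begin{proof}
By (F6), the two representations are generated by
\[
p=\prod_{\alpha>0,\ m\mid\langle\alpha,\crho\rangle}\alpha\ \in\Sym^d\ft^*
\qquad\text{and}\qquad
\check p=\prod_{\check\alpha>0,\ m\mid\langle\rho,\check\alpha\rangle}
\check\alpha\ \in\Sym^{\check d}\ft ,
\]
where $d$ and $\check d$ are the numbers of factors. In the group algebra
$\C[W]$ put
\[
E=\sum_{w\in W}\sgn(w)\,e^{2\pi i\langle w\rho,\crho\rangle/m}\,w ,
\]
and let $E'$ be its image under the linear map $w\mapsto w^{-1}$. For
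$\xi\in\ft$, the Weyl denominator formula at the point $\xi+2\pi i\crho/m$ reads
\[
(Ee^\rho)(\xi)=\prod_{\alpha>0}2\sinh\Bigl(\frac{\langle\alpha,\xi\rangle}{2}
+\frac{\pi i\langle\alpha,\crho\rangle}{m}\Bigr).
\]
A factor vanishes at $\xi=0$ exactly when $m\mid\langle\alpha,\crho\rangle$, and
its linear term is then $\pm\alpha$. Compare the terms of lowest degree, and do
the same for the dual root system. This gives nonzero constants $b$ and
$\check b$ with
\[
E\rho^k=0\ \ (k<d),\quad E\rho^d=b\,p,\qquad\qquad
E'\crho^k=0\ \ (k<\check d),\quad E'\crho^{\check d}=\check b\,\check p .
\]

Pair $\Sym^k\ft^*$ with $\Sym^k\ft$ by $\langle q,\xi^k\rangle=q(\xi)$. This
pairing is $W$-invariant, so
$\langle E\rho^k,\crho^k\rangle=\langle\rho^k,E'\crho^k\rangle$. Since
$p(\crho)\ne0$, the left side is first nonzero at $k=d$. Likewise the right side
is first nonzero at $k=\check d$. Hence $d=\check d$.

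Let $\varepsilon\in\C[W]$ be the central idempotent of $J(W_0)$. It fixes $p$,
and it is invariant under $w\mapsto w^{-1}$ because the characters of $W$ are
real. Therefore
\[
0\ne b\,p(\crho)=\langle\varepsilon E\rho^d,\crho^d\rangle
=\langle\rho^d,\varepsilon E'\crho^d\rangle
=\check b\,\langle\rho^d,\varepsilon\check p\rangle .
\]
So $\varepsilon\check p\ne0$, and the irreducible representation generated by
$\check p$ is $J(W_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{B}]
Since $\check s_0>0$, the group $\cG_0$ is a Levi subgroup of the parabolic
subgroup with nilradical $\fu$. By (F4), Lemma~\ref{J} and (F5), the monodromy of
$\E_\phi$ at $0$ lies in the Richardson class of this parabolic subgroup. So it
is conjugate to $\exp(-2\pi iN)$ for some $N\in\fu$. A regular singular
$\cG$-connection over $\C(\!(t)\!)$ is determined by its monodromy, so
$\E_\phi\cong d+N\,dt/t$ there.
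\end{proof}

\section{Rigidity}

We prove Proposition~\ref{C}. The argument adapts to connections the one by
which Yun proves that his automorphic form is unique \cite[\S2]{Y}.

Let $I_0\subset\cG[\![t]\!]$ and $I_\infty\subset\cG[\![t^{-1}]\!]$ be the
preimages of the positive and the negative Borel subgroup. The Birkhoff
decomposition classifies bundles on $\PP^1$ with Borel reductions at $0$ and
$\infty$; see \cite[Proposition 1.1]{HNY}. We use it in the following form.

\begin{enumerate}
\item[(F7)] Let a $\cG$-bundle on $\Gm$ be given with trivializations over
$\C(\!(t)\!)$ and $\C(\!(t^{-1})\!)$. One can change them by elements of $I_0$
and $I_\infty$, respectively, so that both extend to trivializations over $\Gm$
and differ by an element $w=n\,\nu(t)$, with $n\in N_{\cG}(\cT)$ and
$\nu\in X_*(\cT)$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{C}]
Give $\cg(k)\,t^l$ the \emph{degree} $k+ml$. The elements of degree $1$ are
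exactly the $Y(t)=Y_1+tY_{1-m}$ with $Y\in\cg_1$. Put
$\fu^-=\bigoplus_{k\le-1}\cg(k)$. By \eqref{s0}, the space $\fu+t\cg[\![t]\!]$
lies in degrees $\ge1$, and the space $\fu^-+t^{-1}\cg[\![t^{-1}]\!]$ lies in
degrees $\le-1$.

Write connections as $d+A\,dt/t$. A gauge transformation $g$ acts by
\[
A\mapsto\Ad(g)A-t\frac{dg}{dt}g^{-1}.
\]
An element of $I_0$ carries $N$ into $\fu+t\cg[\![t]\!]$. An element of
$I_\infty$ has the form $\exp(\xi)\,h$, with
$\xi\in\fu^-+t^{-1}\cg[\![t^{-1}]\!]$ and $h\in\cG_0$. It carries $X(t)$ to
$(\Ad(h)X)(t)$ plus terms of degree $\le0$.

Apply (F7) to the two trivializations given by the hypothesis. We obtain two
global forms $A_0,A_\infty\in\cg[t,t^{-1}]$ of $\E$ such that
\begin{align}
&A_0\text{ has only terms of degree}\ge1,\label{zero}\\
&A_\infty=X'(t)+(\text{terms of degree}\le0),\qquad X'\in\Ad(\cG_0)X,
\label{infty}\\
&A_0-\Ad(w)A_\infty\in\ct,\qquad w=n\,\nu(t).\label{glue}
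\end{align}

The operator $\Ad(w)$ preserves each $\ct\,t^l$. For a root $\alpha$ of $\cg$, it
maps $\cg_\alpha t^l$ onto $\cg_{n\alpha}t^{l+\langle\alpha,\nu\rangle}$. So it
changes the degree of $\cg_\alpha t^l$ by $\langle\alpha,\kappa\rangle$, where
\[
\kappa=n^{-1}\lambda-\lambda+m\nu\in X_*(\cT).
\]
The vector $X'$ is a sum of root vectors. By \eqref{infty} and \eqref{glue},
each root $\alpha$ that occurs in $X'$ gives a nonzero term of $A_0$ of degree
$1+\langle\alpha,\kappa\rangle$. By \eqref{zero}, we get
$\langle\alpha,\kappa\rangle\ge0$ for all these roots. Hence
$\lim_{a\to0}\Ad(\kappa(a))X'$ exists. The limit is fixed by
$\kappa(\Gm)\subset\cG_0$, and it lies in the $\cG_0$-orbit of $X$ because that
orbit is closed. Stabilizers on the orbit are finite, so $\kappa=0$.

Thus $\Ad(w)$ preserves degrees. By \eqref{infty} and \eqref{glue}, $A_0$ is
$\Ad(w)X'(t)$ plus terms of degree $\le0$, and by \eqref{zero} those terms
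vanish. So $A_0=Y(t)$ for some $Y\in\cg_1$. Setting $t=1$ gives $Y=\Ad(n)X'$. By
Lemma~\ref{lang}(b), $Y=\Ad(h)X$ for some $h\in\cG_0$. Since $h$ centralizes
$\lambda$, we have $Y(t)=\Ad(h)X(t)$. Therefore $\E\cong\nabla^Y\cong\nabla^X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{A} and~\ref{B}, the connection $\E_\phi$ satisfies the
hypotheses of Proposition~\ref{C}.
\end{proof}

\end{document}
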